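\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\fy}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\I}{\infty}
\newcommand{\Cup}{\operatorname{cup}}
\newcommand{\Cz}{C^{\nearrow}_0}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
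\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}{Definition}[section]

\title[Wellposedness on the Fourier half space: a short proof]{A short proof of global wellposedness \\ for distributions on the Fourier half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakanishi and Wang proved that evolution equations built from Fourier multipliers and an analytic nonlinearity are globally wellposed, for data of any size, when the Fourier transform belongs to a certain space $\X$ of distributions on a half space. We give a short self-contained proof of their theorem. The inductive limit topology of $\X$ is generated by explicit seminorms that are submultiplicative for convolution up to the factor $4$. An exponential weight makes any given element small in these seminorms without changing any constant, so the small data iteration converges in each of them. This replaces both the recursive construction of weights and the analysis of compact subsets of $\X$. It also shows that the solution map is continuous, where only sequential continuity had been obtained.
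\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{GEE}
 \p_t u=L(D)u+N(D)\sH(M(D)u),\qquad u(0)=u_0,
\end{equation}
where $u(t,x)\in\C^{n_1}$ and $x\in\R^d$. The operators $L(D),M(D),N(D)$ multiply the Fourier transform by matrices $\hat L(\xi),\hat M(\xi),\hat N(\xi)$ of sizes $n_1\times n_1$, $n_2\times n_1$, $n_1\times n_3$. The nonlinearity is a power series $\sH(z)=\sum_{|\ga|\ge2}h_\ga z^\ga$, with $h_\ga\in\C^{n_3}$, that converges near $0\in\C^{n_2}$.

If all frequencies of $u_0$ lie on one side of a hyperplane through the origin, then products can only push them away from it, and global results for large data become possible. For Fourier support in an octant, this was exploited for the Navier-Stokes equations in \cite{FGLW}, and for heat, nonlocal Schr\"odinger and Klein-Gordon equations in \cite{CWW,CLW,Wa}. Nakanishi and Wang \cite{NW} then treated the whole class \eqref{GEE} on a half space, in a space $\X$ of distributions whose size and order may grow arbitrarily in the normal direction. Kondo and Okamoto \cite{KO} have since used that theorem to prove norm inflation in Sobolev spaces.

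The proof in \cite{NW} has two long parts. Existence rests on time-dependent weights, which are built by a recursion over frequency intervals so that convolution gains a small factor \cite[Lemmas 3.2--3.4]{NW}. Uniqueness and dependence on the data rest on descriptions of the neighborhoods, the bounded sets and the compact sets of $\X$, and on a second scale of Banach spaces \cite[Propositions 2.5, 2.7 and 2.10]{NW}. The account in \cite[Section 2]{KO} follows the same construction of weights in a special case. The shorter argument of \cite[Section 7]{NW} serves a different theorem, on locally integrable Fourier transforms, and does not give wellposedness. We know of no other proof.

The purpose of this paper is to replace both parts by a single contraction estimate, from which existence, uniqueness and continuity are all read off. No result of \cite{NW} is used.

\subsection{Wellposedness results}
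We work on the half space $\xi_1>0$. Any other half space $\mathrm{v}\cdot\xi>0$ is reduced to it by a linear change of variables, which preserves the form of \eqref{GEE} and of the assumptions, and by which the space $\X(\mathrm v)$ of \cite{NW} is defined. As a set, $\X$ consists of the $F\in\sD'(\R^d)$ with the next two properties.
\begin{description}
\item[(X-i)] On $\{\xi_1<a\}$ for some $a>0$, $F$ is a finite complex measure carried by $\{\xi_1>0\}$.
\item[(X-ii)] On $\{\xi_1<l\}$ for every $l>0$, $F$ is a finite sum of derivatives of functions in $L^1(\R^d)$.
\end{description}
Its topology is recalled in Definition \ref{def:X}. The assumption on the symbols is as follows.
\begin{description}
\item[(C-s)] $\hat L,\hat M,\hat N$ are smooth on $\{\xi_1>0\}$. For some $\te\in[0,1)$, the matrices
\begin{equation}\label{symbols}
 E_0(t):=e^{t\hat L},\qquad E_1(t):=t^\te e^{t\hat L}\hat N,\qquad \hat M
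\end{equation}
are bounded on $\{0<\xi_1<1\}$, and each of their $\xi$-derivatives of order $\ge0$ is bounded on every $\{1/n<\xi_1<n\}$, uniformly in $0<t<1$.
\end{description}
As in \cite{NW}, a solution is a function $u$ whose Fourier transform $U=\hat u$ is continuous in $t$ with values in $\X^{n_1}$ and satisfies
\begin{equation}\label{Duh}
 U(t)=e^{t\hat L}U_0+\int_0^te^{(t-s)\hat L}\hat N\hat\sH(\hat MU(s))\,ds,\qquad
 \hat\sH(V):=\sum_{|\ga|\ge2}h_\ga V^{*\ga},
\end{equation}
where $U_0=\hat u_0$ and $V^{*\ga}$ is the monomial formed with convolution. We will see that every term is well defined.

\begin{thm}\label{thm:main}
Assume {\rm(C-s)}. For every $u_0\in(\F^{-1}\X)^{n_1}$, the problem \eqref{GEE} has exactly one solution $u\in C([0,\I);(\F^{-1}\X)^{n_1})$. For every $T>0$, the map $u_0\mapsto u$ is continuous from $(\F^{-1}\X)^{n_1}$ to $C([0,T];(\F^{-1}\X)^{n_1})$ with the topology of uniform convergence.
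\end{thm}

This is \cite[Theorem 1.1]{NW} with a stronger conclusion. Wellposedness there means continuity along sequences, and continuity in the topological sense is pointed out as a possibly difficult problem just before \cite[Corollary 4.2]{NW}.

For a closed set $\cR$, let $\X_\cR$ be the closed subspace of the $F\in\X$ supported in $\cR$. The second theorem of \cite{NW} follows as well, with the same improvement.

\begin{thm}\label{thm:cone}
Let $\cR\subset\{\xi_1\ge0\}$ be closed, with $\cR+\cR\subset\cR$ and with $\cR\cap\{\xi_1<l\}$ bounded for every $l$. Let $\hat L,\hat M,\hat N$ be smooth near $\cR\cap\{\xi_1>0\}$ and bounded as $\xi\to0$. Then the conclusions of Theorem \ref{thm:main} hold in $(\F^{-1}\X_\cR)^{n_1}$, in both time directions.
\end{thm}

The refinements \cite[Corollary 4.2 and Theorem 4.1]{NW} are recovered in Corollary \ref{cor:R} and Theorem \ref{thm:weights}.

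The proof comes from two observations. First, elements of $\X$ are sums of derivatives of measures, and $\p^\al\fm*\p^\be\fn=\p^{\al+\be}(\fm*\fn)$. Convolution thus adds orders as it adds frequencies, and
\[
 \frac{|\al|+|\be|}{\xi_1+\eta_1}\le\max\Big(\frac{|\al|}{\xi_1},\frac{|\be|}{\eta_1}\Big).
\]
A seminorm that weighs a derivative $\p^\al$ at $\xi$ according to the ratio $|\al|/\xi_1$ is therefore submultiplicative, however fast the weights grow. This freedom is enough to generate the whole topology of $\X$ and to absorb the derivatives of the symbols. Second, a further weight $e^{-\la\xi_1}$ costs nothing in any estimate, while it makes any given datum small as $\la\to\I$.

The second observation is not new. It is Bielecki's weighted norm \cite{Bi} with frequency in place of time, and it is akin to the fact that the Volterra convolution algebra is radical. Wang \cite[Section 5]{Wa} noted it for the Klein-Gordon equation, and the underlying invariance under complex translations is recorded at the end of \cite[Section 4]{NW}. The first observation has a precursor in the growth condition on the order in \cite[Lemma 3.3]{NW}, and the diagonal arguments in Step 1 of Proposition \ref{prop:top} are adapted from \cite[Proposition 2.5]{NW}. Submultiplicative seminorms on inductive limits of algebras are a classical subject, see \cite{AN,HW}, but we need none of that theory. Our contribution is the family of seminorms, its identification with the topology of $\X$, and the resulting proof.

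\subsection{Outline of the paper}
Section \ref{s:X} introduces the seminorms and shows that they describe $\X$. Section \ref{s:conv} estimates multipliers and convolution in them. Section \ref{s:GWP} proves Theorems \ref{thm:main} and \ref{thm:cone}. Section \ref{s:weights} is a supplement, not needed for those theorems, in which the same argument is run with a prescribed order.

\subsection{Notations}
We write $\N_0=\N\cup\{0\}$, $\R^d_{<l}=\{\xi\in\R^d\mid\xi_1<l\}$, likewise $\R^d_{>l}$ and $\R^d_{\ge l}$, and
\[
 S_l:=\{\xi\in\R^d\mid 0<\xi_1<l\}.
\]
The Fourier transform $\F$ is normalized so that $\F(fg)=\hat f*\hat g$. The space $\F^{-1}\X$ carries the topology that makes $\F$ a homeomorphism onto $\X$, so we work only on the Fourier side. Measures are finite complex Borel measures, extended by zero to $\R^d$, and $\|\fm\|:=|\fm|(\R^d)$. A seminorm of a vector is the maximum over its components.

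Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $(-\I,1]$ and supported in $(-\I,2)$, and put
\[
 \chi_n(\xi):=\chi(|\xi|/n)\,(1-\chi(n\xi_1))\in\sD(\R^d_{>0})\qquad(n\in\N).
\]
On any compact subset of $\R^d_{>0}$ we have $\chi_n=1$ for large $n$.

\section{Seminorms on the space of distributions}\label{s:X}
We begin with the definition of the topology, taken from \cite[Definitions 2.1 and 2.2]{NW}.

\begin{defn}\label{def:X}
Let $\Cz$ be the set of continuous non-decreasing functions on $[0,\I)$ that vanish at $0$. For $F\in\sD'(\R^d)$, $l>0$ and $m\ge0$, put
\[
 \rho^m_l(F):=\sup\{|F(\fy)| \mid \fy\in\sD(\R^d_{<l}),\ |\p^\al\fy|\le1\text{ on }\R^d_{\ge0}\text{ for }|\al|\le m\}.
\]
For $\mu,\nu\in\Cz$, let $\X^{\mu,\nu}$ be the Banach space whose unit ball consists of the $F$ with $\rho_l^{\mu(l)}(F)\le\nu(l)$ for all $l>0$. Then $\X$ is the union of all the $\X^{\mu,\nu}$, with the locally convex inductive limit topology.
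\end{defn}

Call a set \emph{controlled} if it lies in one of these unit balls. By definition, a seminorm on $\X$ is continuous if and only if it is bounded on every controlled set. A set $Z\subset\sD'(\R^d)$ is controlled as soon as
\begin{equation}\label{control}
 \lim_{l\to+0}\sup_{F\in Z}\rho_l^0(F)=0,\qquad\forall l>0,\ \exists m,\quad\sup_{F\in Z}\rho^m_l(F)<\I.
\end{equation}
Indeed, since $\rho_l^m$ increases with $l$, we can then choose $m(l)$ and $b(l)\ge\sup_Z\rho_l^{m(l)}$ that are bounded on bounded intervals and tend to $0$ as $l\to+0$. Such functions have majorants in $\Cz$.

\begin{defn}
Let $l>0$, $\la\ge0$ and $k\in\N_0$. For $\al\in\N_0^d$ and $\fy\in C^\I(S_l)$, put
\[
 S_{\al,k}:=\{\xi\in S_l\mid l|\al|\le k\xi_1\},\qquad
 |\fy|_{k,\la}:=\max_\al\sup_{\xi\in S_{\al,k}}e^{\la\xi_1}|\p^\al\fy(\xi)|,
\]
and $|\fy|_k:=|\fy|_{k,0}$. The dependence on $l$ is suppressed here. For any sequence $c=(c_k)_{k\in\N_0}$ in $[1,\I)$ and any linear functional $F$ on $\sD(\R^d_{>0})$, put
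\[
 B_{l,c,\la}:=\{\fy\in\sD(S_l)\mid |\fy|_{k,\la}\le c_k\text{ for all }k\},\qquad
 \|F\|_{l,c,\la}:=\sup_{\fy\in B_{l,c,\la}}|F(\fy)|,
\]
and $\|F\|_{l,c}:=\|F\|_{l,c,0}$.
\end{defn}

We have $S_{0,k}=S_l$. For $\al\ne0$, the set $S_{\al,k}$ is empty unless $|\al|<k$, and then it lies in $\R^d_{\ge l/k}$. Thus $|\fy|_k$ increases with $k$ and involves finitely many derivatives, none of them near the boundary $\xi_1=0$. In particular
\begin{equation}\label{chi}
 \sup_n|\chi_n|_k<\I.
\end{equation}
The seminorm $\|\cdot\|_{l,c,\la}$ increases with $l$ and $c$, and decreases with $\la$. Changing $\la$ gives an equivalent seminorm:
\begin{equation}\label{equiv}
 e^{-\la l}\|F\|_{l,c}\le\|F\|_{l,c,\la}\le\|F\|_{l,c}.
\end{equation}

\subsection{The elements of $\X$}
\begin{lem}\label{lem:rep}
For a linear functional $F$ on $\sD(\R^d_{>0})$, the following are equivalent.
\begin{enumerate}
\item $F$ is the restriction of an element of $\X$.
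\item $\|F\|_{l,c}<\I$ for all $l$ and $c$.
\item For every $l>0$ there are $k\in\N$ and measures $\fm_\al$ on $S_{\al,k}$ such that on $S_l$
\begin{equation}\label{rep}
 F=\sum_{|\al|\le k}\p^\al\fm_\al.
\end{equation}
\end{enumerate}
The element of $\X$ in {\rm(1)} is unique, and it is given by \eqref{rep} on $\R^d_{<l}$. Each seminorm $\|\cdot\|_{l,c}$ is continuous on $\X$.
\end{lem}
\begin{proof}
(1)$\Rightarrow$(2). Let $F$ lie in the unit ball of $\X^{\mu,\nu}$. Take $\de>0$ with $\mu(2\de)<1$, and $k\ge l\mu(l)/\de$. Splitting $\fy\in\sD(S_l)$ into $\chi(\xi_1/\de)\fy$ and the rest, we get
\[
 |F(\fy)|\le\nu(2\de)\sup|\fy|+C\max_{|\al|\le\mu(l)}\sup_{\xi_1\ge\de}|\p^\al\fy|\le C'|\fy|_k,
\]
with constants independent of $F$ and $\fy$. Hence $\|F\|_{l,c}\le C'c_k$, which also proves the continuity of the seminorm.

(2)$\Rightarrow$(3). We claim that $|F(\fy)|\le C|\fy|_k$ on $\sD(S_l)$ for some $k$ and $C$. Otherwise there are $\fy_n\in\sD(S_l)$ with $|\fy_n|_n\le1$ and $|F(\fy_n)|\ge n$. Then $c_k:=1+\sup_n|\fy_n|_k$ is finite for each $k$, and $\|F\|_{l,c}=\I$, a contradiction. Now $\fy\mapsto((-\p)^\al\fy)_{|\al|\le k}$ embeds $(\sD(S_l),|\cdot|_k)$ isometrically in the product of the spaces $C_0(S_{\al,k})$. The Hahn-Banach and Riesz theorems give \eqref{rep}.

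(3)$\Rightarrow$(1). The right side of \eqref{rep} is a distribution on $\R^d_{<l}$. On $\R^d_{<l/k}$ it is the zero extension of the measure $F|_{S_{l/k}}=\fm_0|_{S_{l/k}}$. So these distributions agree for different $l$, and define an extension of $F$ to $\R^d$. It satisfies $\rho_l^k(F)<\I$, and $\rho^0_s(F)\le|\fm_0|(S_s)\to0$ as $s\to+0$. By \eqref{control} it belongs to $\X$.

Finally, if $F\in\X$ vanishes on $\R^d_{>0}$, then for every $\fy\in\sD(\R^d)$ we have $|F(\fy)|=|F(\chi(\xi_1/\de)\fy)|\le\rho^0_{2\de}(F)\sup|\fy|\to0$ as $\de\to+0$. This is the uniqueness.
\end{proof}

From now on we identify $F\in\X$ with its restriction to $\R^d_{>0}$. By \eqref{rep}, \eqref{chi} and dominated convergence, $\chi_nF\to F$ in $\sD'(\R^d)$.

The lemma also confirms the description of $\X$ in the introduction. Formula \eqref{rep} gives (X-i), and it gives (X-ii) because any measure can be written as $\fm=(1-\Delta)(J*\fm)$ with the Bessel kernel $J\in L^1(\R^d)$. Conversely, (X-i) and (X-ii) give \eqref{control} for $Z=\{F\}$, after splitting the test function by $\chi(\xi_1/\de)$ with $2\de<a$.

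\subsection{The topology of $\X$}
\begin{prop}\label{prop:top}
The seminorms $\|\cdot\|_{l,c}$ generate the topology of $\X$. Moreover, $\X$ is complete and $\sD(\R^d_{>0})$ is dense in it.
\end{prop}
\begin{proof}
Let $p$ be any continuous seminorm on $\X$.

\emph{Step 1.} There are $l>1$ and finite constants $b_k$ such that
\begin{align}
 &p(F)=0 &&\text{for all $F\in\X$ supported in $\R^d_{\ge l-1}$},\label{p1}\\
 &p(\p^\al\fm)\le b_k\|\fm\| &&\text{for all $\al$ and all measures $\fm$ on $S_{\al,k}$}.\label{p2}
\end{align}
If \eqref{p1} failed for every $l$, there would be $F_n\in\X$ supported in $\R^d_{\ge n}$ with $p(F_n)=n$. This is impossible, since $\{F_n\}$ is controlled by \eqref{control}. For $\al\ne0$, \eqref{p2} holds because the $\p^\al\fm$ with $\|\fm\|\le1$ form a controlled set, and only finitely many $\al$ occur for each $k$. If \eqref{p2} failed for $\al=0$, there would be measures $\fm_n$ on $S_l$ with $\|\fm_n\|\le1/n$ and $p(\fm_n)\ge n$. But then $\sup_n|\fm_n|(S_s)\to0$ as $s\to+0$, so $\{\fm_n\}$ is controlled, again a contradiction.

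\emph{Step 2: density.} Represent $F\in\X$ by \eqref{rep}, and restrict each $\fm_\al$ to a large compact subset of $S_l$. By \eqref{p1} and \eqref{p2}, this approximates $F$ in $p$ by a distribution $G$ of order at most $k$ with compact support in $\R^d_{>0}$. For small $\e$, the mollifications $G_\e$ are supported in a fixed compact subset of $\R^d_{>0}$, and $\rho_s^{k+1}(G_\e-G)\le C\e$ for all $s$. Hence $\{(G_\e-G)/\e\}$ is controlled, and $p(G_\e-G)\to0$.

\emph{Step 3: $p\le\|\cdot\|_{l,c}$ for $c_k:=1+2^kb_k\sup_n|\chi_n|_k$.} Both sides are continuous, so by Step 2 it suffices to consider $f\in\sD(\R^d_{>0})$. The Hahn-Banach theorem gives a linear functional $\Lambda$ on $\sD(\R^d_{>0})$ with $|\Lambda|\le p$ and $\Lambda(f)=p(f)$. By \eqref{p1}, it vanishes on $\R^d_{>l-1}$. By \eqref{p2}, $|\Lambda(\p^\al g)|\le b_k\|g\|_{L^1}$ for test functions $g$ supported in the interior of $S_{\al,k}$. So $\Lambda$ is a distribution, and on that interior $\p^\al\Lambda$ is a function bounded by $b_k$. These interiors exhaust $S_l$ as $k\to\I$. Therefore $\Lambda$ is a smooth function $\psi$, vanishing on $\R^d_{>l-1}$, with $|\psi|_k\le b_k$ for all $k$. By the Leibniz rule $\chi_n\psi\in B_{l,c,0}$, and for large $n$
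\[
 p(f)=\int f\psi\,d\xi=\int f\chi_n\psi\,d\xi\le\|f\|_{l,c}.
\]
Together with the last assertion of Lemma \ref{lem:rep}, this identifies the topology.

\emph{Step 4: completeness.} Every element of $\sD(\R^d_{>0})$ lies in some $B_{l,c,0}$. Hence a Cauchy net in $\X$ converges to a linear functional on $\sD(\R^d_{>0})$, uniformly on each $B_{l,c,0}$. The limit satisfies (2) of Lemma \ref{lem:rep}, so it is in $\X$.
\end{proof}

\section{Multipliers and convolution for the distributions}\label{s:conv}
For $a\in C^\I(\R^d_{>0})$ and $F\in\X$, let $aF$ be the usual product in $\sD'(\R^d_{>0})$. For $F,G\in\X$, with representations $\sum\p^\al\fm_\al$ and $\sum\p^\be\fn_\be$ as in \eqref{rep}, the convolution is
\begin{equation}\label{conv}
 F*G:=\lim_{n\to\I}(\chi_nF)*(\chi_nG)=\sum_{\al,\be}\p^{\al+\be}(\fm_\al*\fn_\be)\quad\text{in }\sD'(\R^d_{<l}).
\end{equation}
To see the equality, pair the $n$-th term with $\fy\in\sD(\R^d_{<l})$. The result is
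\[
 \sum_{\al,\be}\iint(-\p_\xi)^\al(-\p_\eta)^\be\big[\chi_n(\xi)\chi_n(\eta)\fy(\xi+\eta)\big]\,d\fm_\al(\xi)\,d\fn_\be(\eta),
\]
and dominated convergence applies by \eqref{chi}. The right side of \eqref{conv} shows that $F*G\in\X$, that convolution is commutative and associative, and that it agrees with the iterated pairing $F_\xi(G_\eta(\fy(\xi+\eta)))$ used in \cite{NW}. The limit shows that $\supp(F*G)$ lies in the closure of $\supp F+\supp G$.

Let $\A\subset C^\I(\R^d_{>0})$ be a family containing all the $\chi_n$, such that
\begin{equation}\label{family}
 A_k:=\sup_{a\in\A}|a|_k<\I\qquad\text{for all $k\in\N_0$ and $l>0$}.
\end{equation}
We say that $(l,c)$ is \emph{adapted} to $\A$ if
\[
 c_k\ge2^kA_kc_{k-1}\qquad(k\ge1).
\]
For each $l$, every sequence is majorized by an adapted one. So the adapted seminorms already generate the topology of $\X$. The point of the next lemma is that its constants do not depend on $\la$.

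\begin{lem}\label{lem:est}
Let $(l,c)$ be adapted, $\la\ge0$ and $\|\cdot\|:=\|\cdot\|_{l,c,\la}$. For $F,G\in\X$ and $a\in\A$, we have $aF\in\X$ and
\begin{align}
 \|aF\|&\le(|a|_0+1)\|F\|,\label{est a}\\
 \|F*G\|&\le4\|F\|\|G\|.\label{est conv}
\end{align}
Moreover, uniformly for $F$ in any compact subset of $\X$,
\begin{equation}\label{small}
 \lim_{\la\to\I}\|F\|_{l,c,\la}=0.
\end{equation}
\end{lem}
\begin{proof}
Write $B:=B_{l,c,\la}$. If $\xi\in S_{\al,k}$ and $0\ne\be\le\al$, then $\xi\in S_{\be,k}$, and also $\xi\in S_{\al-\be,k-1}$ because $\xi_1<l$. Hence the Leibniz rule gives, for $\phi\in C^\I(S_l)$,
\[
 |a\phi|_{k,\la}\le|a|_0|\phi|_{k,\la}+2^k|a|_k|\phi|_{k-1,\la},
\]
where the last term is absent for $k=0$. Since $(l,c)$ is adapted, we get for any $C\ge0$
\begin{equation}\label{Leib}
 |\phi|_{k,\la}\le Cc_k\ \ (\forall k)\quad\implies\quad|a\phi|_{k,\la}\le(|a|_0+1)Cc_k\ \ (\forall k).
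\end{equation}
In particular $aB\subset(|a|_0+1)B$, which is \eqref{est a}. Then $aF\in\X$ by Lemma \ref{lem:rep}.

For \eqref{est conv}, let $\fy\in B$ and write
\[
 ((\chi_nF)*(\chi_nG))(\fy)=F(\chi_n\psi),\qquad\psi(\xi):=G(\chi_n\,\fy(\xi+\cdot)).
\]
Fix $\xi\in S_{\al,j}$. If $\eta\in S_{\be,k}$, then either $\xi+\eta\in S_{\al+\be,\max(j,k)}$, or $\xi+\eta$ is outside $S_l\supset\supp\fy$. Since $c_{\max(j,k)}\le c_jc_k$, it follows that
\[
 |(\p^\al\fy)(\xi+\cdot)|_{k,\la}\le e^{-\la\xi_1}c_jc_k\qquad(\forall k).
\]
By \eqref{Leib} with $a=\chi_n$, the test function $\chi_n\,(\p^\al\fy)(\xi+\cdot)$ belongs to $2e^{-\la\xi_1}c_jB$. Applying $G$ to it yields $|\p^\al\psi(\xi)|\le2e^{-\la\xi_1}c_j\|G\|$. Thus $|\psi|_{j,\la}\le2c_j\|G\|$ for all $j$. Also $\psi$ vanishes for $\xi_1$ near or above $l$, so \eqref{Leib} gives $\chi_n\psi\in4\|G\|B$. Hence $|F(\chi_n\psi)|\le4\|F\|\|G\|$, and we let $n\to\I$.

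Finally, \eqref{rep} gives
\[
 \|F\|_{l,c,\la}\le c_k\sum_\al\int_{S_l}e^{-\la\xi_1}\,d|\fm_\al|\to0\qquad(\la\to\I),
\]
by dominated convergence. The left side is continuous in $F$ and decreasing in $\la$, so the convergence is uniform on compact sets by Dini's theorem.
\end{proof}

To treat the nonlinearity, put
\[
 \omega(r):=\sum_{|\ga|\ge2}|\ga|\,|h_\ga|\,(4r)^{|\ga|-1}.
\]
This is finite for small $r>0$ and tends to $0$ as $r\to+0$.

\begin{lem}\label{lem:H}
The series $\hat\sH(V)$ converges for every $V\in\X^{n_2}$ and defines a continuous map $\X^{n_2}\to\X^{n_3}$. With $\|\cdot\|$ as in Lemma \ref{lem:est},
\begin{equation}\label{est H}
 \|V\|,\|W\|\le r\implies\|\hat\sH(V)-\hat\sH(W)\|\le\omega(r)\|V-W\|.
\end{equation}
\end{lem}
\begin{proof}
If $\|V\|,\|W\|\le r$, then changing one factor at a time and using \eqref{est conv}, we get
\[
 \|V^{*\ga}-W^{*\ga}\|\le|\ga|(4r)^{|\ga|-1}\|V-W\|.
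\]
Fix $r$ with $\omega(r)<\I$. Given $V$ and an adapted $(l,c)$, we have $\|V\|<r$ for large $\la$, by \eqref{small}. Taking $W=0$, we see that the series converges absolutely in that seminorm, hence in $\|\cdot\|_{l,c}$ by \eqref{equiv}. As $\X$ is complete, it converges in $\X^{n_3}$. Summing over $\ga$ gives \eqref{est H}. Since $\{W\mid\|W\|<r\}$ is a neighborhood of $V$, continuity follows.
\end{proof}

\section{Global wellposedness by iteration}\label{s:GWP}
Assume (C-s) and fix $T>0$. For an integer $q>T$ we have
\begin{equation}\label{long}
 E_0(t)=E_0(t/q)^q,\qquad E_1(t)=q^\te E_0(t/q)^{q-1}E_1(t/q),
\end{equation}
so the bounds in (C-s) extend to $0\le t\le T$. Let $\A$ consist of the $\chi_n$ and of the entries of the matrices \eqref{symbols} for $0\le t\le T$. It satisfies \eqref{family}. By \eqref{est a}, each of these matrices has operator norm at most
\[
 K:=(n_1+n_2+n_3)(A_0+1)
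\]
for $\|\cdot\|_{l,c,\la}$, whenever $(l,c)$ is adapted. Note that $K$ depends on $l$ and $T$, but not on $c$ or $\la$.

The maps $(t,F)\mapsto E_j(t)F$ are jointly continuous on $[0,T]$ times the corresponding power of $\X$. Indeed, if $F$ has components in $\sD(\R^d_{>0})$, then $E_j(t)F$ is continuous in $t$ with values in $L^1$, and $\|f\|_{l,c}\le c_0\|f\|_{L^1}$. The general case follows by density and the uniform bound $K$.

For $U\in C([0,T];\X^{n_1})$, the right side of \eqref{Duh} is
\[
 \Phi(U_0,U)(t):=E_0(t)U_0+t^{1-\te}\int_0^1\sigma^{-\te}E_1(\sigma t)\,\hat\sH(\hat MU(t-\sigma t))\,d\sigma.
\]
Apart from the integrable factor $\sigma^{-\te}$, the integrand is continuous in $(t,\sigma)$ by Lemma \ref{lem:H}. Since $\X$ is complete, the integral exists as an improper Riemann integral, and $\Phi(U_0,U)\in C([0,T];\X^{n_1})$. Elements of $\X$ are determined by their restrictions to $\R^d_{>0}$, so it makes no difference whether \eqref{Duh} is read in $\X$ or in $\sD'(\R^d_{>0})$. Multiplying by $e^{-t\hat L}$, we see that it is also equivalent to the differential equation $\p_tU=\hat LU+\hat N\hat\sH(\hat MU)$ in the sense of distributions on $(0,T)\times\R^d_{>0}$, with $U(0)=U_0$.

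Now choose $r=r(l,T)>0$ so small that
\[
 K^2\,\frac{T^{1-\te}}{1-\te}\,\omega(Kr)\le\frac12.
\]
Write $\|\cdot\|=\|\cdot\|_{l,c,\la}$ and $\|U\|_T:=\sup_{0\le t\le T}\|U(t)\|$. By \eqref{est H}, for every adapted $(l,c)$ and every $\la\ge0$,
\begin{equation}\label{contr}
 \|\Phi(U_0,U)-\Phi(V_0,V)\|_T\le K\|U_0-V_0\|+\tfrac12\|U-V\|_T
 \quad\text{if }\ \|U\|_T,\|V\|_T\le r.
\end{equation}
This estimate yields the precise form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:precise}
Assume {\rm(C-s)} and let $T>0$. For every $U_0\in\X^{n_1}$, the iterates $U^{(0)}:=0$, $U^{(n+1)}:=\Phi(U_0,U^{(n)})$ converge in $C([0,T];\X^{n_1})$ to the only solution of \eqref{Duh} in that space. For every adapted $(l,c)$ and every $\la\ge0$, the solutions $U,V$ with data $U_0,V_0$ satisfy
\begin{equation}\label{Lip}
 \|U-V\|_T\le2K\|U_0-V_0\|\qquad\text{if }\ \|U_0\|,\|V_0\|\le r/(2K).
\end{equation}
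The map $U_0\mapsto U$ is continuous.
\end{thm}
\begin{proof}
\emph{Existence.} The iterates do not depend on $l$, $c$ or $\la$. Given an adapted $(l,c)$, use \eqref{small} to choose $\la$ with $2K\|U_0\|\le r$. Since $\Phi(0,0)=0$, induction with \eqref{contr} gives
\begin{equation}\label{iter}
 \|U^{(n)}\|_T\le2K\|U_0\|\le r,\qquad\|U^{(n+1)}-U^{(n)}\|_T\le2^{-n}r.
\end{equation}
By \eqref{equiv}, the iterates are Cauchy for $\|\cdot\|_{l,c}$, uniformly on $[0,T]$. This holds for all adapted $(l,c)$, so they converge in $C([0,T];\X^{n_1})$ to some $U$. In each of the seminorms just chosen, $\|U\|_T\le r$ and $\|\Phi(U_0,U)-U^{(n+1)}\|_T\le\frac12\|U-U^{(n)}\|_T\to0$. Hence $U=\Phi(U_0,U)$.

\emph{Uniqueness.} Two solutions $U,V$ with the same data have compact ranges. Given an adapted $(l,c)$, \eqref{small} provides $\la$ with $\|U\|_T,\|V\|_T\le r$, and then \eqref{contr} forces $\|U-V\|_T=0$. As $(l,c)$ is arbitrary, $U=V$.

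\emph{Continuity.} Under the condition in \eqref{Lip}, \eqref{iter} gives $\|U\|_T,\|V\|_T\le r$, so \eqref{Lip} follows from \eqref{contr}. Given $U_0$ and an adapted $(l,c)$, choose $\la$ with $\|U_0\|<r/(2K)$. Then \eqref{Lip} holds for all $V_0$ in a neighborhood of $U_0$. By \eqref{equiv} and Proposition \ref{prop:top}, the solution map is continuous at $U_0$.
\end{proof}

Since $T$ is arbitrary, Theorem \ref{thm:main} is proved. Under a support condition, the symbols matter only near the support.

\begin{cor}\label{cor:R}
Let $\cR\subset\R^d_{\ge0}$ be closed with $\cR+\cR\subset\cR$. If {\rm(C-s)} holds, then Theorem \ref{thm:main} holds with $\X_\cR$ in place of $\X$. The same is true if the symbols are smooth only on an open set $O\supset\cR\cap\R^d_{>0}$, and the bounds of {\rm(C-s)} hold for $\zeta E_0(t)$, $\zeta E_1(t)$, $\zeta\hat M$, where $\zeta\in C^\I(\R^d_{>0})$ is supported in $O$ and equals $1$ near $\cR\cap\R^d_{>0}$.
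\end{cor}
\begin{proof}
The subspace $\X_\cR$ is closed. It is stable under convolution, and under multipliers because $aF=\lim\chi_naF$. So the iteration stays in $\X_\cR$. The action of a multiplier on $\X_\cR$ depends only on its values near $\cR\cap\R^d_{>0}$. In the second case we may therefore replace each matrix on the right of \eqref{long}, and $\hat M$, by its product with $\zeta$, and argue as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
The set $\cR\cap\{\xi_1=0\}$ is bounded and closed under addition, so it is contained in $\{0\}$. Since $\cR\cap\{\xi_1\le1\}$ is compact, the symbols are bounded on $\cR\cap\{0<\xi_1\le1\}$. We can thus choose an open set $O$, with $\cR\cap\R^d_{>0}\subset O\subset\{\dist(\xi,\cR)<1\}$, such that the symbols are smooth on $O$ and bounded on $O\cap S_1$. Take any $\zeta$ as in Corollary \ref{cor:R} with values in $[0,1]$. Its support meets each $\{1/n\le\xi_1\le n\}$ in a compact subset of $O$. Hence the bounds required in the corollary hold with $\te=0$. They also hold for $-\hat L$ and $-\hat N$, which covers negative times.
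\end{proof}

\section{Solutions of prescribed order}\label{s:weights}
Here we recover \cite[Theorem 4.1]{NW}, which keeps the order function $\mu$ fixed and needs only the corresponding derivatives of the symbols. Let $\mu\in\Cz$ be such that its integer part is super-additive. For $l>0$ and $\la\ge0$, put
\begin{align*}
 [\fy]_\la&:=\sup\{e^{\la\xi_1}|\p^\al\fy(\xi)|\mid\xi\in S_l,\ |\al|\le\mu(\xi_1)\},\\
 \|F\|^\mu_{l,\la}&:=\sup\{|F(\fy)|\mid\fy\in\sD(S_l),\ [\fy]_\la\le1\}.
\end{align*}
We weaken (C-s) as follows.
\begin{description}
\item[(C-$\mu$)] The symbols are smooth on $\R^d_{>0}$. For some $\te\in[0,1)$ and every $l$, $[a]_0$ is bounded as $a$ runs over the entries of \eqref{symbols} for $0<t<1$.
\end{description}
In \cite[Theorem 4.1]{NW} it is assumed that $\mu\le\frac12$ on $[0,2\de]$ and $2\mu(l-\de)\le\mu(l)$ for $l>4\de$. This implies our super-additivity, since $\mu(s)+\mu(s')\le2\mu(s+s'-\de)\le\mu(s+s')$ for $s,s'>2\de$. The multiplier bounds assumed there imply (C-$\mu$), by testing on translates of a bump function.

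\begin{thm}\label{thm:weights}
Let $\mu$ be as above, $\nu\in\Cz$, and assume {\rm(C-$\mu$)}. There is a continuous function $C(t,l)\ge1$, non-decreasing in both variables, such that for every $U_0$ in the unit ball of $(\X^{\mu,\nu})^{n_1}$, \eqref{Duh} has a solution $U\in C([0,\I);\X^{n_1})$ with
\[
 \rho_l^{\mu(l)}(U(t))\le C(t,l)\,\nu(l)\qquad(t\ge0,\ l>0).
\]
It is the only solution that is bounded, on each $[0,T]$, in some $(\X^{\mu,\nu'})^{n_1}$.
\end{thm}
\begin{proof}
\emph{Step 1.} For $F\in\X$ and $0<s\le l$, we claim that
\begin{equation}\label{compare}
 \rho_s^{\mu(s)}(F)\le C_l\|F\|^\mu_{s,0},\qquad\|F\|^\mu_{s,0}\le C_lR,\qquad R:=\sup_{\sigma\le s}\rho_\sigma^{\mu(\sigma)}(F).
\end{equation}
The first bound follows from $F(\fy)=\lim F(\chi_n\fy)$ and $\sup_n[\chi_n]_0<\I$. For the second, let $\fy\in\sD(S_s)$, and let $j$ be the integer part of the maximum of $\mu(\xi_1)$ on $\supp\fy$. Then $|F(\fy)|\le R\|\fy\|_{C^j}$. We prove $|F(\fy)|\le C_lR[\fy]_0$ by induction on $j$, the case $j=0$ being settled.

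Let $s_j>0$ be the first point at which $\mu=j$. Seeley's theorem \cite{Se} provides a linear operator that extends smooth functions from a closed half space to $\R^d$ and is bounded in every $C^j$ norm. Applying it and cutting off, we find $\psi\in\sD(S_s)$ with $\psi=\fy$ on $\R^d_{\ge s_j}$ and $\|\psi\|_{C^j}\le C_l[\fy]_0$. Thus $|F(\psi)|\le C_lR[\fy]_0$. The translates $(\fy-\psi)(\cdot+\e e_1)$ are supported where $\mu<j$, they converge to $\fy-\psi$ as $\e\to+0$, and the translation does not increase $[\cdot]_0$. The induction hypothesis applies to them, which proves \eqref{compare}.

\emph{Step 2.} Let $\X^\mu$ be the complete space defined by the seminorms $\|\cdot\|^\mu_{l,0}$. It embeds continuously in $\X$, since $[\fy]_0\le|\fy|_k$ for large $k$. We check for it the facts used in Section \ref{s:GWP}. The Leibniz rule and super-additivity give
\[
 [a\fy]_\la\le2^{\mu(l)}[a]_0[\fy]_\la,\qquad
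 [(\p^\al\fy)(\xi+\cdot)]_\la\le e^{-\la\xi_1}[\fy]_\la\quad\text{for }|\al|\le\mu(\xi_1).
\]
As in Lemma \ref{lem:est}, these yield \eqref{est a} and \eqref{est conv} for $\|\cdot\|^\mu_{l,\la}$, with constants that depend on $l$ and $T$ but not on $\la$. If $\mu(2\de)<1$, then splitting $\fy$ by $\chi(\xi_1/\de)$ gives
\[
 \|F\|^\mu_{l,\la}\le\rho^0_{2\de}(F)+e^{-\la\de}\|F\|^\mu_{l,0}.
\]
So \eqref{small} holds for each $F\in\X^\mu$, hence on compact subsets of $\X^\mu$. By \eqref{compare}, it also holds uniformly on bounded subsets of any $\X^{\mu,\nu'}$. Finally, the Hahn-Banach argument of Lemma \ref{lem:rep} represents $F\in\X^\mu$ on $S_l$ as $\sum\p^\al\fm_\al$, with $\fm_\al$ carried by $\{\mu(\xi_1)\ge|\al|\}$. Therefore $\chi_nF\to F$ in $\X^\mu$ by dominated convergence. As $t\mapsto\chi_nE_j(t)$ is continuous for $[\cdot]_0$, the product $E_j(t)F$ is jointly continuous in $(t,F)$.

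\emph{Step 3.} The proofs of Lemma \ref{lem:H} and Theorem \ref{thm:precise} now apply in $\X^\mu$ and give a global solution $U$. Given $T$ and $l$, the same $K$, $r$ and $\la$ serve for all $s\le l$ and all $U_0$ in the unit ball of $(\X^{\mu,\nu})^{n_1}$. Combining \eqref{iter} with \eqref{compare}, we obtain
\[
 \rho_s^{\mu(s)}(U(t))\le2KC_l^2e^{\la l}\nu(s)\qquad(0\le t\le T,\ 0<s\le l).
\]
We take for $C(t,l)$ a continuous monotone majorant of these constants. For uniqueness, note that \eqref{contr} can be verified against one test function at a time, so it does not require continuity in $\X^\mu$. Two solutions bounded in $(\X^{\mu,\nu'})^{n_1}$ on $[0,T]$ are uniformly small for large $\la$ by Step 2, and so they coincide.
\end{proof}

\end{document}
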